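\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\panel}[1]{%
\begin{tikzpicture}[scale=1.15,baseline=-2pt]
\draw[gray] (0,0) circle (1);
\node at (0,0) {\scriptsize$\times$};
\foreach \nm/\an/\lb in {a/180/0,b/156/1,s/70/s,c/0/n,d/-24/{n+1},t/-140/t}
{\coordinate (\nm) at (\an:1); \fill (\nm) circle (1.4pt); \node at (\an:1.35) {\scriptsize$\lb$};}
\draw[very thick] #1;
\end{tikzpicture}}

\title{A short proof of the parity dichotomy for centered flips in planar matchings}
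\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cH_n$ be the graph of non-crossing perfect matchings on the vertices of a regular $2n$-gon, where two matchings are adjacent if they differ in the sides of a quadrilateral containing the center.
Milich, M\"utze, and Pergel proved that $\cH_n$ is connected with linear diameter for odd~$n$, and that it has exponentially many components for even~$n$, which they described by Catalan and generalized Narayana numbers.
We give a short proof of both halves of this result.
It is based on turning a line around the center, and on one double counting argument.
The proof also improves the bounds on the diameter from $n-1$ and $11n-29$ to $3n-7$ and $6n-14$.
The new lower bound is the conjectured exact value.
\end{abstract}

\maketitle

\section{Introduction}

A flip graph records how the objects of a combinatorial family can be transformed into each other by local changes.
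The first questions about such a graph are whether it is connected and how large its diameter is.
For triangulations of a convex polygon, the diameter was found by Sleator, Tarjan, and Thurston~\cite{STT} and by Pournin~\cite{Pou}.
For a recent overview of flip graphs on matchings, see Brenner et al.~\cite{BDK}.

This paper is about the following graph.
Place $2n$ equally spaced points on a circle with center~$o$, and let $\cM_n$ be the set of their non-crossing straight-line perfect matchings.
Its size is the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}$.
If the quadrilateral spanned by two edges of a matching meets no further edge, then exchanging them for its other two sides is a \emph{flip}.
The resulting flip graph~$\cG_n$ was studied by Hernando, Hurtado, and Noy~\cite{HHN}.
A flip is \emph{centered} if its closed quadrilateral contains~$o$, and $\cH_n$ is the graph on~$\cM_n$ whose edges are the centered flips.

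Centered flips come from the work of Felsner, Kleist, M\"utze, and Sering~\cite{FKMS} on rainbow cycles, which are cycles in~$\cG_n$ that create every possible matching edge equally often.
They showed that such cycles use only centered flips.
For even~$n$, they separated components of~$\cH_n$ by a weight function, and they conjectured a formula for the number of matchings of each weight.
The structure of~$\cH_n$ was then analyzed by Milich, M\"utze, and Pergel~\cite{MMP}, whose main result is a dichotomy.
For odd~$n$, the graph is connected and has linear diameter.
For even~$n$, it has exponentially many components, and the conjectured formula holds and bounds their sizes.

\subsection{Our results}

We give a simpler proof of this dichotomy, including all its quantitative statements; see Table~\ref{tab:res}.
Our diameter bounds are at least as good as the earlier ones for every odd $n\geq 3$.
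The results of~\cite{MMP} on vertex degrees are neither used nor reproved.
Apart from Stirling's formula, the only result we quote is the classical count of non-crossing partitions by their number of blocks.

\begin{table}[ht]
\caption{The statements proved in this paper.}
\label{tab:res}
\renewcommand{\arraystretch}{1.15}
\small
\begin{tabular}{l|l|l|l}
$n$ & property of $\cH_n$ & in \cite{MMP} & here \\ \hline
odd & connected & Thm.~6 & Thm.~\ref{thm:odd} \\
 & diameter at most & $11n-29$ (Thm.~8) & $6n-14$ (Thm.~\ref{thm:odd}) \\
 & diameter at least & $n-1$ (Thm.~8) & $3n-7$ (Thm.~\ref{thm:odd}) \\ \hline
even & exactly $C_{n/2}$ tree components & Thm.~9 & Thm.~\ref{thm:even} \\
 & number of matchings of each weight & Thm.~16 & Thm.~\ref{thm:weights} \\
 & number and sizes of components & Cor.~15 and 17 & Cor.~\ref{cor:comp}
\end{tabular}
\end{table}

For odd~$n$, the proof in~\cite{MMP} breaks up a longest edge by a case analysis, and it needs separate arguments to join the two matchings at which this process can stop.
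We create an edge through~$o$ and turn it, so that it leaves only edges between consecutive points in its wake.
For even~$n$, turning a line through~$o$ takes a matching to its point reflection.
Together with the identification of antipodal points, this replaces the four lemmas on tree components in~\cite{MMP}.
Finally, the weight formula is derived in~\cite{MMP} from a bijection of Osborn~\cite{Osb} on Dyck paths, a second bijection built on top of it, and a count of lattice paths.
We obtain it by summing the signs of all edges in two ways.

Several ingredients are not new.
The flips in Lemma~\ref{lem:axis} occur, for up to three steps, in the proof of \cite[Lemma~7]{MMP}, and the parity observation in it is \cite[Lemma~2]{MMP}.
Antipodal pairs of shortest edges are also used in \cite[Theorem~8]{MMP}.
The bijection in Lemma~\ref{lem:sym} is, in the language of non-crossing partitions, due to Biane, Goodman, and Nica~\cite[Section~1.4]{BGN}; what we add is its behavior under centered flips.
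Lemma~\ref{lem:weight} restates the invariant of~\cite{FKMS}, using the alternation of signs noted in \cite[Lemma~19]{MMP}, and Corollary~\ref{cor:comp} is deduced essentially as in~\cite{MMP}.

\subsection{Outline of this paper}

Section~\ref{sec:prel} contains notation and one lemma that serves both parities.
Odd~$n$ is treated in Section~\ref{sec:odd} and even~$n$ in Section~\ref{sec:even}.
Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prel}

We label the points clockwise by the integers modulo~$2n$.
Point reflection at~$o$ is denoted by a star, so $p^*=p+n$, and likewise for edges and matchings.
The segment between $p$ and~$p^*$ is the \emph{axis} of~$p$.
A \emph{perimeter edge} joins two consecutive points.
Every matching edge has an even number of points on either side, so its ends have different parity.
In particular, an axis can be an edge only if $n$ is odd.

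A matching $M\in\cM_n$ cuts the disk into $n+1$ convex \emph{faces}.
These are the vertices of the \emph{dual tree} of~$M$, in which two faces are adjacent if they share an edge.
Two edges can be flipped if and only if they bound a common face.

Color the arc from $i$ to~$i+1$ black if $i$ is even, and white otherwise.
As edges join points of different parity, all arcs of a face have the same color, which we give to the face.
Adjacent faces have different colors, and rotating~$M$ by one step exchanges the colors.
A flip in a black face splits this face in two, and its quadrilateral merges two white faces into one.
We call this an \emph{up-flip}, as it raises the number of black faces by one.
Its reverse, a flip in a white face, is a \emph{down-flip}.
The two matchings consisting of perimeter edges are $M_0$, with one black face, and $M_0'$, with $n$ black faces.

Grouping the black arcs by faces is the standard bijection from~$\cM_n$ to the non-crossing partitions of an $n$-element set.
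By Kreweras~\cite{Kre}, the number of such partitions with $k$ blocks, and thus the number of matchings with $k$ faces of a prescribed color, is the \emph{Narayana number}
\begin{equation}
\label{eq:N0}
N_0(n,k)=\frac{n!\,(n-1)!}{k!\,(k-1)!\,j!\,(j-1)!},\qquad j:=n+1-k,
\end{equation}
for $1\leq k\leq n$.
For other~$k$ we put $N_0(n,k):=0$.

A point $p$ is \emph{visible} if no edge crosses the open segment from $p$ to~$o$.
Every corner of a face containing~$o$ is visible, so visible points always exist.

\begin{lemma}
\label{lem:axis}
Let $p$ be a visible point of $M\in\cM_n$ whose axis is crossed by $c$ edges.
\begin{enumerate}
\item[(i)] For odd~$n$, at most $c+1$ centered flips lead to a matching with the edge $\{p,p^*\}$.
They keep all perimeter edges not incident with $p$ or~$p^*$.
\item[(ii)] For even~$n$, centered flips lead to a matching in which some $n$ consecutive points are matched among themselves.
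\end{enumerate}
\end{lemma}

\begin{proof}
If $c>0$, follow the axis from~$p$ to the first edge~$f$ that crosses it.
This part of the axis contains~$o$ and lies in one face, so $f$ and the edge at~$p$ admit a centered flip.
One new edge ends at~$p$, and the other joins the old partner of~$p$ to the end of~$f$ on the same side of the axis.
Neither crosses the axis, so $p$ stays visible, and after $c$ such flips no crossing is left.

If $\{p,p^*\}$ is now an edge, we are done.
Otherwise, the $n-1$ points on either side of the axis are matched among themselves, except for the partners of $p$ and~$p^*$.
For odd~$n$, these two partners therefore lie on the same side, and flipping the edges at $p$ and~$p^*$ creates $\{p,p^*\}$.
This flip is centered, and only edges meeting the axis were flipped, which proves~(i).
For even~$n$, the partners lie on different sides.
Then $p$ and the side containing its partner form the $n$ points required in~(ii).
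\end{proof}

\section{Connectedness and diameter for odd $n$}
\label{sec:odd}

Throughout this section $n\geq 3$ is odd.

\begin{theorem}
\label{thm:odd}
For odd $n\geq 3$, the graph $\cH_n$ is connected, and its diameter lies between $3n-7$ and $6n-14$.
\end{theorem}

The upper bound comes from the following move, which turns an edge through~$o$ by two steps.

\begin{lemma}
\label{lem:turn}
If $M\in\cM_n$ contains $\{p,p^*\}$, then at most four centered flips lead to a matching containing $\{p,p+1\}$, $\{p^*,p^*+1\}$, and $\{p+2,p^*+2\}$.
They keep all perimeter edges that avoid these six points.
\end{lemma}

\begin{figure}[ht]
\centering
\panel{(a)--(c) (b)--(s) (d)--(t)} $\longrightarrow$
\panel{(a)--(b) (s)--(c) (d)--(t)} $\longrightarrow$
\panel{(a)--(b) (c)--(d) (s)--(t)}
\caption{The two flips in~\eqref{eq:two}. Unchanged edges are not shown.}
\label{fig:turn}
\end{figure}

\begin{proof}
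Let $p=0$, and let $s$ and~$t$ be the partners of $1$ and~$n+1$, so that $1<s<n$ and $n+1<t<2n$.
Exchanging the roles of $p$ and~$p^*$ replaces $t-s$ by $2n-(t-s)$, so we may assume $t-s\geq n$.
Perform the flips
\begin{equation}
\label{eq:two}
\{0,n\},\{1,s\}\to\{0,1\},\{s,n\}
\qquad\text{and}\qquad
\{s,n\},\{n+1,t\}\to\{n,n+1\},\{s,t\};
\end{equation}
see Figure~\ref{fig:turn}.
Both are possible, since edges at consecutive points bound a common face.
The first is centered because $o$ lies on $\{0,n\}$.
The second is centered because no two cyclically consecutive corners among $s,n,n+1,t$ are more than $n$ steps apart.

Each unchanged edge has both ends in $\{2,\ldots,n-1\}$ or both ends in $\{n+2,\ldots,2n-1\}$.
Hence only $\{s,t\}$ can cross the axis of the point~$2$, and in particular one end of this axis is visible.
By Lemma~\ref{lem:axis}~(i), at most two more flips create the edge $\{2,n+2\}$ and keep the required perimeter edges.
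\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $D_p$ be the matching that consists of $\{p,p^*\}$ and perimeter edges.
It depends only on $p$ modulo~$n$.

Any matching acquires an axis as an edge within $(n-1)/2$ centered flips.
Indeed, if it has none, apply Lemma~\ref{lem:axis}~(i) to a visible point~$p$.
The $c$ crossing edges and the edge at~$p^*$ have all their ends in an open half circle, so $2(c+1)\leq n$.

Say that the edge obtained is $\{0,n\}$, and apply Lemma~\ref{lem:turn} for $p=0,2,\ldots,n-5$.
This takes at most $2(n-3)$ flips.
It produces the perimeter edges $\{0,1\},\ldots,\{n-5,n-4\}$, their reflections, and the edge $\{n-3,2n-3\}$.
Only two consecutive points remain on either side of the last edge, so we have reached~$D_{n-3}$.

The two flips~\eqref{eq:two} alone take $D_p$ to~$D_{p+2}$.
As $n$ is odd, the steps $p\mapsto p+2$ run cyclically through all $n$ matchings~$D_p$, so any two of them have distance at most $2\cdot(n-1)/2$.
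Thus $\cH_n$ is connected, with diameter at most
\[
2\Big(\frac{n-1}{2}+2(n-3)\Big)+(n-1)=6n-14.
\]

For the lower bound, take a path from $M_0$ to~$M_0'$ with $u$ up-flips and $d$ down-flips, so $u=d+n-1$.
In a matching between two consecutive up-flips, $o$ belongs to both a white and a black face, so some edge is an axis.
No centered flip joins two such matchings, since its quadrilateral would have two axes as sides, and axes cross.
Hence there are no three consecutive up-flips, which gives $u\leq 2(d+1)$.
It follows that $d\geq n-3$ and $u+d\geq 3n-7$.
\end{proof}

\section{Component structure for even $n$}
\label{sec:even}

From now on $n\geq 2$ is even.
Then $o$ lies in the interior of a face, the \emph{central face}, and every centered flip takes place in this face.
The ends of an edge~$e$ bound a unique closed arc $I(e)$ that is shorter than a half circle.

\subsection{Centrally symmetric matchings}

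We call $M$ \emph{symmetric} if $M=M^*$.

\begin{theorem}
\label{thm:even}
For even $n\geq 2$, the symmetric matchings form $C_{n/2}$ components of~$\cH_n$.
Each of them is a tree with $n/2+1$ vertices, so there are $\binom{n}{n/2}$ symmetric matchings.
No other component is a tree.
\end{theorem}

We prove one lemma for each direction.

\begin{lemma}
\label{lem:sym}
The symmetric matchings form one component of~$\cH_n$ for each $L\in\cM_{n/2}$, and this component is isomorphic to the dual tree of~$L$.
\end{lemma}

\begin{proof}
Identifying antipodal points yields a circle with $n$ marked points, on which $I(e)$ and~$I(e^*)$ become a single arc.
Two pairs $\{e,e^*\}$ and $\{f,f^*\}$ with distinct endpoints are non-crossing if and only if their arcs on this circle are nested or disjoint.
So a symmetric matching amounts to a matching $L\in\cM_{n/2}$ with one side selected for each edge, such that any two selected sides are nested or disjoint.
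Cutting off the selected sides leaves a single face~$F$ of~$L$.
Conversely, each face~$F$ arises from exactly one selection, namely that of the sides not containing~$F$.
Hence symmetric matchings correspond bijectively to pairs $(L,F)$, and the edges of the central face correspond to those of~$F$.

Let $e$ and~$f$ be two edges of the central face.
If $f\neq e^*$, then $I(f)$ lies strictly between $I(e)$ and~$I(e^*)$.
So $e$ and~$f$ have their ends in an open half circle, and their flip is not centered.
If $f=e^*$, then the flip is centered, the result is symmetric, and the selected side of one edge of~$L$ is exchanged for the other side.
Thus the centered flips are precisely the moves that keep~$L$ and replace~$F$ by an adjacent face.
\end{proof}

\begin{lemma}
\label{lem:tree}
Every component of~$\cH_n$ that is a tree contains a symmetric matching.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axis}~(ii), the component contains a matching~$M$ in which $n$ consecutive points, say $1,\ldots,n$, are matched among themselves.
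No edge crosses the axis of the point~$1$, and the edges $\{1,s\}$ and $\{1^*,t\}$ at its ends lie on different sides of it.
A centered flip therefore replaces them by $\{1^*,s\}$ and $\{1,t\}$.
This applies the transposition of $1$ and~$1^*$ to~$M$, and now $2,\ldots,n+1$ are matched among themselves.
Repeating the step for $2,\ldots,n$ transposes every point with its antipode, so we obtain a walk of even length~$n$ from $M$ to~$M^*$.

As the component is a tree, the unique path from $M$ to~$M^*$ also has even length.
Point reflection is an automorphism of~$\cH_n$ that exchanges the ends of this path, so it fixes the middle vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
There are $C_{n/2}$ matchings $L\in\cM_{n/2}$, each with $n/2+1$ faces, so the theorem follows from Lemmas~\ref{lem:sym} and~\ref{lem:tree}.
\end{proof}

\subsection{Weights of matchings}

Of the two faces at an edge~$e$, the \emph{outer face} is the one on the side not containing~$o$.
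The edges on this side lie \emph{behind}~$e$, and their number is the \emph{length}~$\ell(e)$.
Every face except the central one is the outer face of exactly one edge.
Put $\sgn(e):=+1$ if $I(e)$, read clockwise, starts at an odd point, and $\sgn(e):=-1$ otherwise.
Equivalently, $e$ is positive if and only if its outer face is white.
Following~\cite{FKMS,MMP}, we define the \emph{weight} of~$M$ and the \emph{generalized Narayana numbers} by
\[
w(M):=\sum_{e\in M}\sgn(e)\,\ell(e),
\qquad
N_1(n,k):=\frac{2}{n+1}\binom{n+1}{k}\binom{n-2}{k-1}.
\]

\begin{theorem}
\label{thm:weights}
For even $n\geq 2$ and $c=1,\ldots,n-2$, exactly $N_1(n,c+1)/2$ matchings have weight~$c$, and equally many have weight~$-c$.
The only others are the $N_1(n,1)=2$ matchings $M_0$ and~$M_0'$, which have weight~$0$.
\end{theorem}

\begin{corollary}
\label{cor:comp}
For even $n\geq 2$, the graph $\cH_n$ has at least $C_{n/2}+n-3$ components.
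Each has at most $N_1(n,n/2)$ vertices, which is a $(2+o(1))/\sqrt{\pi n}$-fraction of all vertices.
\end{corollary}

\subsection{Proofs of Theorem~\ref{thm:weights} and Corollary~\ref{cor:comp}}

For $1\leq k\leq n$, let $\cB_k$ be the set of matchings with $k$ black faces whose central face is black.
Define $\cB_k'$ in the same way with white in place of black.
These sets partition~$\cM_n$.
Rotation by one step maps $\cB_k$ bijectively to~$\cB_k'$ and negates the weight.

\begin{lemma}
\label{lem:weight}
Every matching in $\cB_k$ has weight $k-1$.
\end{lemma}

\begin{proof}
We have $w(M)=\sum_{f\in M}\sum_e\sgn(e)$, where $e$ ranges over the edges that $f$ lies behind.
Going outward from~$o$, the signs of these edges alternate, starting with~$+1$.
So the inner sum is~$1$ if the outer face of~$f$ is black, and $0$ otherwise.
Hence $w(M)$ counts the non-central black faces.
\end{proof}

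\begin{lemma}
\label{lem:count}
For $1\leq k\leq n$ we have $|\cB_k|=N_1(n,k)/2$.
\end{lemma}

\begin{proof}
Consider the $N:=N_0(n,k)$ matchings with $k$ black and $j=n+1-k$ white faces, and let $S$ be the sum of $\sum_{e\in M}\sgn(e)$ over all of them.
Each matching contributes its number of non-central white faces minus its number of non-central black faces.
This is $j-k+1$ for $M\in\cB_k$ and $j-k-1$ otherwise, so
\begin{equation}
\label{eq:S1}
S=(j-k-1)N+2|\cB_k|.
\end{equation}

Now sum edge by edge.
Among the possible edges of each length~$\ell$, there are $n$ positive and $n$ negative ones.
For $\ell\geq 1$, matching the two sides separately shows that such an edge lies in $\sum_i N_0(\ell,i)N_0(n-1-\ell,k-i)$ of our matchings, whatever its sign.
So these edges cancel, and only perimeter edges remain.
A positive one cuts off a white face and a negative one a black face.
Using~\eqref{eq:N0} and $j+k-1=n$, we get
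\begin{equation}
\label{eq:S2}
S=n\big(N_0(n-1,k)-N_0(n-1,k-1)\big)=\frac{j(j-1)-k(k-1)}{n-1}\,N=\frac{n(j-k)}{n-1}\,N.
\end{equation}
Comparing \eqref{eq:S1} and~\eqref{eq:S2} gives
\[
2|\cB_k|=\Big(1+\frac{j-k}{n-1}\Big)N=\frac{2(n-k)}{n-1}\,N_0(n,k)=N_1(n,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
By Lemma~\ref{lem:weight}, the matchings in $\cB_{c+1}$ have weight~$c$, and those in $\cB_{c+1}'$ have weight~$-c$.
By Lemma~\ref{lem:count}, both sets have size $N_1(n,c+1)/2$, which is $1$ for $c=0$ and $0$ for $c=n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
A centered flip in a matching from~$\cB_k$ is an up-flip and makes the central face white, so it leads to~$\cB_{n-k}'$.
The same holds with the colors exchanged, so every component lies in one of the sets $\cB_k\cup\cB_{n-k}'$.
Both binomial coefficients in $N_1(n,k)$ are largest for $k=n/2$, so by Lemma~\ref{lem:count} these sets have size at most $N_1(n,n/2)$.
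Stirling's formula gives $N_1(n,n/2)/C_n\sim\binom{n}{n/2}^2/\binom{2n}{n}\sim 2/\sqrt{\pi n}$.

For $c=1,\ldots,n-3$, write $c=a+b$ with $0\leq a<b\leq n/2-1$, and complete the edges $\{1,2a+2\}$ and $\{n+1,n+2b+2\}$ to a matching by perimeter edges.
This matching is not symmetric and has weight~$c$, so it lies in~$\cB_{c+1}$.
We obtain $n-3$ distinct components in addition to the $C_{n/2}$ from Theorem~\ref{thm:even}.
\end{proof}

\section{Open questions}
\label{sec:open}

Two problems from~\cite{MMP} are not settled by these arguments.

\begin{itemize}
\item
Is the diameter of~$\cH_n$ equal to $3n-7$ for all odd $n\geq 3$?
By Theorem~\ref{thm:odd} only the upper bound is missing, and ours is twice the conjectured value.

\item
Does $\cH_n$ have exactly $C_{n/2}+n-3$ components for all even $n\geq 4$?
This asks whether the non-symmetric matchings in $\cB_k\cup\cB_{n-k}'$ form a single component for each $k=2,\ldots,n-2$.
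\end{itemize}

\end{document}
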